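\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dint}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spn}{span}
\allowdisplaybreaks

\begin{document}

\title[The optimal hyperplane tessellation]{The Optimal Hyperplane Tessellation for Unconstrained One-bit Data Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In unconstrained one-bit compression, a point of $\R^n$ is encoded by its position relative to each hyperplane of a stationary hyperplane process. We find the best such process in every dimension. Among all stationary hyperplane processes of intensity $\gamma$, with arbitrary directions and arbitrary dependence, the cubic grid minimizes the mean logarithmic volume of the zero cell, the mean squared reconstruction error and the worst-case reconstruction error. The minima are $n\log(n/\gamma)$, $n^3/(12\gamma^2)$ and $n^{3/2}/(2\gamma)$, and in the first two cases the grid is the only minimizer. This determines the exact hyperplane intensities needed for lossless and lossy one-bit compression in high dimension. The main tool is a pair of sharp inequalities for the volume and the moment of inertia of a convex polytope.
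\end{abstract}
\maketitle

\section{Introduction and Motivations}

A one-bit measurement of a signal $x\in\R^n$ is a sign
\[
y_i=\mathrm{sign}(\langle u_i,x\rangle-t_i).
\]
A family of such measurements cuts the space along hyperplanes, and all that a decoder learns is the cell in which the signal lies. The cost of the scheme is the amount of hyperplanes used, and its quality is the size of the cells. The basic design problem is to make the cells as small as possible at a given cost.

Baccelli and O'Reilly \cite{BO} gave a version of this problem in which the signal is not constrained to a bounded set. The hyperplanes form a stationary process, the cost is its intensity $\gamma$, and the cell of a typical signal is the zero cell $Z_0$. They asked for the least intensity that separates the data or guarantees low distortion. For isotropic Poisson hyperplanes they showed that an intensity of order $n$ makes the volume of $Z_0$ small, and that order $n^{3/2}$ makes its radius small. They also compared this model with two others, Poisson hyperplanes in the coordinate directions and a deterministic grid, and the ranking depended on the criterion.

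This leaves open what the best hyperplane process can achieve. The classical extremal theorems compare Poisson processes with one another and single out the isotropic one, see \cite[Sections 4.6 and 10.4]{SW}. The high-dimensional results of \cite{HH,OR} also concern Poisson processes, and those of \cite{DMS,PV} concern independent random hyperplanes. Lower bounds for general designs have been obtained by counting cells \cite{JLBB,TV}, an argument which ignores their shapes and the inequality of their sizes. We know of no earlier solution of the extremal problem, even for lines in the plane.

In this paper we solve it in every dimension. Let $X$ be any stationary hyperplane tessellation of $\R^n$ with intensity $\gamma$, and let $\hat x$ be the output of any decoder for the typical signal, which is located at the origin. Theorem \ref{t:main} states that
\[
\E\log V_n(Z_0)\ \ge\ n\log\frac n\gamma
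\qquad\text{and}\qquad
\E|\hat x|^2\ \ge\ \frac{n^3}{12\gamma^2}.
\]
Both bounds are attained by the cubic grid of side $n/\gamma$, and by no other tessellation. Theorem \ref{t:worst} shows that the grid also has the smallest worst-case error, namely $n^{3/2}/(2\gamma)$. The competitors include all Poisson processes, all superpositions of parallel families with dependent or independent shifts, and all periodic arrangements, such as those of affine reflection groups.

Exact thresholds in high dimension follow. Suppose that $\gamma_n\sim\rho n$. If the data form a Poisson point process of intensity $e^{n\lambda}$, a typical data point can be identified from its bits with high probability when $\rho>e^\lambda$, and no hyperplane process achieves this when $\rho<e^\lambda$. If the data are all of $\R^n$, the corresponding threshold for reconstruction within distance $R\sqrt n$ is $\rho=1/(\sqrt{12}R)$.

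The volume bound is a honeycomb theorem for hyperplanes. In particular, among stationary hyperplane tessellations whose cells have volume at most one, the unit cubic grid has the least surface area per unit volume. For general partitions the cube is far from optimal. Hexagons are better in the plane, and in $\R^n$ there are tiles of unit volume with surface area $O(\sqrt n)$ \cite{KORW}, and convex ones with surface area $n^{1/2+o(1)}$ \cite{NR}. So a proof has to use the fact that each facet extends to an entire hyperplane.

We use this fact as follows. Each cell is charged according to the distances from its points to the nearby hyperplanes. Since hyperplanes are complete, the mean charge depends on $\gamma$ alone. Theorem \ref{t:polytope} says that a polytope with a small charge has a large volume and a large moment of inertia, with equality for the cube. Its proof rests on a matrix field obtained, at each point, by orthogonalizing the normals of the hyperplanes in order of increasing distance.

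Section \ref{s:reduction} treats data lying in a subspace. Section \ref{s:comments} applies the same matrix field to finitely many measurements of a Gaussian signal, and relates the results to source coding and to the comparison made in \cite{BO}.

\section{Preliminaries and Notation}

We write $|\cdot|$ for the Euclidean norm, $V_n$ for volume, $s_+=\max(s,0)$, and $\varphi,\Phi$ for the standard normal density and distribution function. For a convex body $C$, let $\E_C[f]=V_n(C)^{-1}\int_C f(x)\dint x$, and let
\[
D(C)=\min_{c\in\R^n}\E_C\big[|x-c|^2\big]
\]
be its normalized moment of inertia. The circumradius of $C$ is the least radius of a ball containing it. The divergence of a matrix field is taken row by row, so that $(\dv A)_i=\sum_k\partial_kA_{ik}$. We also put
\[
\mathcal E(A)=\sum_{i,k,l}\partial_lA_{ik}\,\partial_kA_{il}.
\]

\subsection{Stationary hyperplane tessellations}

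For $u\in S^{n-1}$ and $t\in\R$, let $H(u,t)=\{x:\langle u,x\rangle=t\}$. A stationary hyperplane process $X$ is a random locally finite set of hyperplanes whose law is invariant under translations. We assume that its intensity measure is locally finite and nonzero. By \cite[Theorem 4.4.2]{SW}, there are a number $\gamma\in(0,\infty)$ and an even probability measure $\phi$ on $S^{n-1}$ such that
\begin{equation}\label{e:campbell}
\E\sum_{H\in X}f(H)=\gamma\int_{S^{n-1}}\int_\R f(H(u,t))\dint t\,\phi(\mathrm du)
\end{equation}
for all measurable $f\ge0$. The intensity $\gamma$ is the mean $(n-1)$-volume of the hyperplanes per unit volume. In particular, writing $d(x,H)$ for the distance from $x$ to $H$,
\begin{equation}\label{e:distance}
\E\sum_{H\in X}g(d(0,H))=2\gamma\int_0^\infty g(t)\dint t,\qquad g\ge0.
\end{equation}

The cells of $X$ are the closures of the components of the complement of the hyperplanes. We call $X$ a \emph{stationary hyperplane tessellation} if all its cells are almost surely bounded. No independence, isotropy or ergodicity is assumed.

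A \emph{cubic grid of side $\ell$} is the image under a rigid motion of the family $\{x_i=k\ell\}$, $1\le i\le n$, $k\in\mathbb Z$. A uniform shift makes it stationary, with intensity $n/\ell$. Its cells have volume $\ell^n$, normalized moment of inertia $n\ell^2/12$, and circumradius $\ell\sqrt n/2$.

\subsection{Zero cell}

The origin almost surely lies in the interior of a cell, denoted by $Z_0$. It behaves like a uniform point of that cell: for measurable $f\ge0$,
\begin{equation}\label{e:transport}
\E\big[\E_{Z_0}[f(X-x)]\big]=\E f(X).
\end{equation}
Indeed, stationarity gives, for every $x$,
\[
\E\left[\frac{1_{\{x\in Z_0\}}}{V_n(Z_0)}f(X-x)\right]=\E\left[\frac{1_{\{-x\in Z_0\}}}{V_n(Z_0)}f(X)\right],
\]
and \eqref{e:transport} follows by integrating over $x$.

\subsection{Decoders and typical data}

A decoder is a measurable rule assigning a point $c(C,X)$ to each cell $C$ of $X$, with $c(C+x,X+x)=c(C,X)+x$. The typical signal is the origin, and its reconstruction is $\hat x=c(Z_0,X)$. By \eqref{e:transport},
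\begin{equation}\label{e:mse}
\E|\hat x|^2=\E\big[\E_{Z_0}[|x-\hat x|^2]\big]\ge\E D(Z_0),
\end{equation}
with equality when the decoder returns the centroid. Thus $\E D(Z_0)$ is the least mean squared error achievable with $X$.

When the data form a Poisson point process $N$ of intensity $\lambda$, independent of $X$, the typical data point is described by the Palm probability $\PP^0$ of $N$. By Slivnyak's theorem, the probability that no other data point has the same encoding is
\begin{equation}\label{e:palm}
\PP^0(N(Z_0)=1)=\E\,e^{-\lambda V_n(Z_0)}.
\end{equation}

\section{Results}

\subsection{Volume and mean squared error of data compressed together}

\begin{theorem}\label{t:main}
Let $X$ be a stationary hyperplane tessellation of $\R^n$ with intensity $\gamma$. Then
\begin{equation}\label{e:main}
\E\log V_n(Z_0)\ge n\log\frac n\gamma
\qquad\text{and}\qquad
\E D(Z_0)\ge\frac{n^3}{12\gamma^2}.
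\end{equation}
In each inequality, equality holds if and only if $X$ is almost surely a cubic grid of side $n/\gamma$. Moreover, for every $\ell>0$,
\begin{equation}\label{e:tails}
\PP\big(V_n(Z_0)\le\ell^n\big)\le\frac{\gamma\ell}n
\qquad\text{and}\qquad
\PP\Big(D(Z_0)\le\frac{n\ell^2}{12}\Big)\le\frac{\gamma\ell}n.
\end{equation}
\end{theorem}

By Jensen's inequality, the grid also minimizes $\E V_n(Z_0)^p$ for every $p>0$. The bounds \eqref{e:tails} cannot be improved when $\gamma\ell<n$: use a grid of side $\ell$ with probability just below $\gamma\ell/n$, and a very coarse grid otherwise.

We deduce the theorem from a deterministic one. Let $H_j=H(u_j,t_j)$, $1\le j\le m$, be distinct hyperplanes, and let $d_j(x)=d(x,H_j)$. Denote by $\theta_j(x)\in[0,1]$ the squared distance from $u_j$ to $\spn\{u_k:d_k(x)<d_j(x)\}$. Finally, put
\[
z(t)=\Phi^{-1}\big(\min(t,\tfrac12)\big),\qquad t>0.
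\]

\begin{theorem}\label{t:polytope}
Every bounded cell $C$ of the arrangement $H_1,\dots,H_m$ satisfies
\begin{align}
\log V_n(C)+\sum_{j=1}^m\E_C\Big[\frac{1+\theta_j}2\,z(d_j)^2\Big]&\ge n,\label{e:polyvol}\\
D(C)+\sum_{j=1}^m\E_C\Big[(1+\theta_j)\big(\tfrac12-d_j\big)_+^2\Big]&\ge\frac n4.\label{e:polyvar}
\end{align}
\end{theorem}

This applies to any convex polytope together with its facet hyperplanes, and the unit cube gives equality in both statements. The factors $\theta_j$ matter only for the equality cases of Theorem \ref{t:main}, and can otherwise be replaced by $1$.

Three lemmas are needed for the proof. The first constructs the matrix field. Fix $a>0$ and Lipschitz functions $g_j:\R\to[0,a]$ with $g_j(t_j)=a$, and put $q_j(x)=g_j(\langle u_j,x\rangle)$. Let $P_s(x)$ be the orthogonal projection onto $\spn\{u_j:q_j(x)>s\}$, and define
\begin{equation}\label{e:field}
Q(x)=\int_0^aP_s(x)\dint s,\qquad A(x)=aI-Q(x).
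\end{equation}
The matrix $Q$ is the supremum of the matrices $q_ju_ju_j^T$ in Olson's spectral order \cite{Olson}. To describe it concretely, list the indices by decreasing $q_j(x)$, breaking ties by index, and apply the Gram--Schmidt procedure to the $u_j$ in this order. Call the resulting vectors $e_j(x)$, where $e_j(x)=0$ if $u_j$ lies in the span of its predecessors.

\begin{lemma}\label{l:field}
The field $A$ has the following properties.
\begin{enumerate}
\item[(i)] $A=aI-\sum_jq_je_je_j^T$. Its eigenvalues are thus $a-q_j$ for the indices with $e_j\ne0$, and $a$ with the remaining multiplicity.
\item[(ii)] $A$ is Lipschitz on $\R^n$, and $A(x)u_j=0$ for all $x\in H_j$.
\item[(iii)] $\mathcal E(A)=\mathcal E(Q)=\sum_j\langle e_j,u_j\rangle^2|\nabla q_j|^2$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
For a permutation $\pi$, let $e_j^\pi$ be the Gram--Schmidt vectors for the order $u_{\pi(1)},\dots,u_{\pi(m)}$. They do not depend on $x$. Suppose that $q_{\pi(1)}\ge\dots\ge q_{\pi(m)}$, with ties allowed. Then $\{j:q_j>s\}$ is an initial segment of this order, so $P_s=\sum_j1_{\{q_j>s\}}e_j^\pi(e_j^\pi)^T$. Integrating in $s$ gives
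\begin{equation}\label{e:linear}
Q=\sum_jq_j\,e_j^\pi(e_j^\pi)^T.
\end{equation}
This proves (i).

By \eqref{e:field}, $Q$ is a function of $(q_1,\dots,q_m)\in[0,a]^m$. By \eqref{e:linear}, this function is linear on each of $m!$ closed convex sets which cover $[0,a]^m$. It is therefore Lipschitz, and so is $A$. If $x\in H_j$, then $q_j(x)=a$, so $P_s(x)u_j=u_j$ for all $s<a$. Hence $Q(x)u_j=au_j$, which completes (ii).

Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. We may thus differentiate \eqref{e:linear} on the set where the order is $\pi$, and obtain almost everywhere
\[
\partial_lQ_{ik}=\sum_jg_j'\,(e_j)_i(e_j)_k(u_j)_l,
\]
where $g_j'$ is evaluated at $\langle u_j,x\rangle$. Consequently
\[
\mathcal E(Q)=\sum_{j,p}g_j'g_p'\,\langle e_j,e_p\rangle\langle e_j,u_p\rangle\langle u_j,e_p\rangle.
\]
The nonzero $e_j$ are orthonormal, so only the terms $j=p$ remain. This is (iii).
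\end{proof}

The next lemma is the form that Reilly's formula takes for a flat boundary.

\begin{lemma}\label{l:reilly}
Let $A$ be a Lipschitz matrix field on $\R^n$ with $Au_j=0$ on $H_j$ for all $j$. For every bounded cell $C$ and every $c\in\R^n$,
\[
\E_C\big[\langle x-c,\dv A\rangle\big]=-\E_C[\tr A]
\qquad\text{and}\qquad
\E_C\big[|\dv A|^2\big]=\E_C[\mathcal E(A)].
\]
\end{lemma}

\begin{proof}
Each row $v$ of $A$ is tangent to the facets of $C$, so the first identity follows from the divergence theorem.

Let $L$ be a Lipschitz constant of $v$, and let $|\varepsilon|L<1$. The map $x\mapsto x+\varepsilon v(x)$ is a bi-Lipschitz bijection of $\R^n$ with positive Jacobian. Since $|\langle v,u_j\rangle|\le Ld_j$, it preserves the sign of each $\langle u_j,x\rangle-t_j$, and hence maps $C$ onto itself. Therefore
\[
\E_C[\det(I+\varepsilon\nabla v)]=1.
\]
The coefficient of $\varepsilon^2$ must vanish, that is, $\E_C[(\dv v)^2]=\E_C[\sum_{k,l}\partial_lv_k\,\partial_kv_l]$. Summing over the rows gives the second identity.
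\end{proof}

The third lemma converts such a field into a volume bound. Its proof adapts Cordero-Erausquin's transport proof of the logarithmic Sobolev inequality \cite{CE}. The pairing of a positive matrix field with the Hessian of a transport potential is also the idea behind Serre's determinant inequalities \cite{Serre}.

\begin{lemma}\label{l:lsi}
Let $A$ and $C$ be as in Lemma \ref{l:reilly}, with $A$ symmetric and positive definite in the interior of $C$. Then
\[
\log V_n(C)\ge\frac n2\log(2\pi)+n+\E_C\Big[\log\det A-\frac12|\dv A|^2\Big].
\]
\end{lemma}

\begin{proof}
By Brenier's theorem \cite{Brenier}, there is a convex function $\psi$ such that $T=\nabla\psi$ maps the uniform law on $C$ to the standard Gaussian law. In particular $\E_C[|T|^2]=n$. Let $S\ge0$ be the density of the absolutely continuous part of the distributional Hessian of $\psi$. By McCann's change of variables theorem \cite[Theorem 4.4]{McCann}, almost everywhere in $C$,
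\[
V_n(C)^{-1}=(2\pi)^{-n/2}e^{-|T|^2/2}\det S.
\]
The eigenvalues of $AS$ are positive, so $\log\det(AS)\le\tr(AS)-n$. Thus, almost everywhere,
\begin{equation}\label{e:pointwise}
\log V_n(C)\ge\frac n2\log(2\pi)+n+\log\det A+\frac12|T|^2-\tr(AS).
\end{equation}

To integrate the last term, define $\chi_\delta=\prod_j\min\big(1,(d_j/\delta-1)_+\big)$ on $C$. The field $\chi_\delta A$ is Lipschitz and positive semidefinite, with compact support in the interior of $C$. The singular part of the Hessian of $\psi$ is also positive semidefinite, so
\[
\E_C[\chi_\delta\tr(AS)]\le-\E_C\big[\langle T,\chi_\delta\dv A+A\nabla\chi_\delta\rangle\big].
\]
For some constant $L$ we have $|Au_j|\le Ld_j$, and hence $|A\nabla\chi_\delta|\le2L\sum_j1_{\{d_j\le2\delta\}}$. Let $\delta\downarrow0$, using monotone convergence on the left and dominated convergence on the right. This gives
\[
\E_C[\tr(AS)]\le-\E_C[\langle T,\dv A\rangle]\le\frac12\E_C\big[|T|^2+|\dv A|^2\big].
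\]
The lemma follows by averaging \eqref{e:pointwise} over $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:polytope}]
Let $\tau:[0,\infty)\to[0,a]$ be Lipschitz, strictly increasing on $[0,\frac12]$, with $\tau(0)=0$ and $\tau=a$ on $[\frac12,\infty)$. Construct $A$ from $q_j=a-\tau(d_j)$. For almost every $x$ the distances $d_j(x)$ are distinct, and then $\langle e_j,u_j\rangle^2=\theta_j$ whenever $d_j<\frac12$. Lemmas \ref{l:field} and \ref{l:reilly} give
\begin{equation}\label{e:energy}
\E_C\big[|\dv A|^2\big]=\sum_j\E_C\big[\theta_j\,\tau'(d_j)^2\big].
\end{equation}

For \eqref{e:polyvar}, take $a=\frac18$ and $\tau(t)=\frac18-\frac12(\frac12-t)_+^2$. On $[0,\frac12]$ this is $t(1-t)/2$, the Stein kernel of the uniform law on $[0,1]$. By Lemma \ref{l:field}(i),
\[
2\tr A\ge\frac n4-\sum_j(\tfrac12-d_j)_+^2.
\]
If $c$ is the centroid of $C$, then Lemma \ref{l:reilly} gives
\[
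0\le\E_C\big[|x-c+\dv A|^2\big]=D(C)-2\E_C[\tr A]+\E_C\big[|\dv A|^2\big].
\]
Since $\tau'(t)=(\frac12-t)_+$, these two inequalities and \eqref{e:energy} prove \eqref{e:polyvar}.

For \eqref{e:polyvol}, take $a=(2\pi)^{-1/2}$. By Lemma \ref{l:field}(i), $A$ is positive definite in the interior of $C$, and $\log\det A\ge n\log a-\sum_j\log(a/\tau(d_j))$. Lemma \ref{l:lsi} and \eqref{e:energy} therefore yield
\begin{equation}\label{e:general}
\log V_n(C)+\sum_j\E_C\Big[\log\frac a{\tau(d_j)}+\frac{\theta_j}2\tau'(d_j)^2\Big]\ge n.
\end{equation}
The function $\tau_0(t)=\varphi(z(t))$ satisfies $\tau_0'=-z$ and $\log(a/\tau_0)=z^2/2$, so \eqref{e:general} for $\tau_0$ is exactly \eqref{e:polyvol}. As $\tau_0$ is not Lipschitz at $0$, we apply \eqref{e:general} to the function $\tau_\varepsilon$ which is linear on $[0,\varepsilon]$ and equals $\tau_0$ on $[\varepsilon,\infty)$. By the monotonicity of $z^2$ and the Cauchy--Schwarz inequality,
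\[
\int_0^\varepsilon\Big(\log\frac a{\tau_\varepsilon}+\frac12(\tau_\varepsilon')^2\Big)\dint t
=\varepsilon+\frac{\varepsilon z(\varepsilon)^2}2+\frac{\tau_0(\varepsilon)^2}{2\varepsilon}
\le\varepsilon+\int_0^\varepsilon z^2\dint t.
\]
This tends to $0$ with $\varepsilon$. Each $d_j$ has a bounded density under the uniform law on $C$, so \eqref{e:polyvol} follows in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Define
\[
W(X)=\sum_{H\in X}z(d(0,H))^2,\qquad U(X)=2\sum_{H\in X}\big(\tfrac12-d(0,H)\big)_+^2.
\]
Since $\int_0^\infty z^2\dint t=\int_{-\infty}^0s^2\varphi(s)\dint s=\frac12$, formula \eqref{e:distance} gives $\E W=\gamma$ and $\E U=\gamma/6$. By \eqref{e:transport}, the cell averages $\overline W=\E_{Z_0}[W(X-x)]$ and $\overline U=\E_{Z_0}[U(X-x)]$ have the same means. Apply Theorem \ref{t:polytope} to $Z_0$ and the finitely many hyperplanes within distance $1$ of it. Using $\theta_j\le1$, we get
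\begin{equation}\label{e:charges}
\log V_n(Z_0)\ge n-\overline W,\qquad D(Z_0)\ge\frac n4-\overline U.
\end{equation}
In particular, the negative part of $\log V_n(Z_0)$ is integrable.

A dilation by the factor $1/\ell$ multiplies the intensity by $\ell$. So it suffices to prove \eqref{e:main} for $\gamma=n$, and \eqref{e:tails} for $\ell=1$. When $\gamma=n$, taking expectations in \eqref{e:charges} gives $\E\log V_n(Z_0)\ge0$ and $\E D(Z_0)\ge n/4-n/6=n/12$, as required. For any $\gamma$, the event $V_n(Z_0)\le1$ forces $\overline W\ge n$, and $D(Z_0)\le n/12$ forces $\overline U\ge n/6$. Markov's inequality then gives \eqref{e:tails}.

Cubic grids attain equality in \eqref{e:main}. Conversely, let $\gamma=n$ and suppose that one of the two inequalities is an equality. Repeat the argument while keeping the factors $\theta_j$. By \eqref{e:transport}, equality is possible only if almost surely $\theta_j(0)=1$ for every hyperplane at distance less than $\frac12$ from the origin. By stationarity and Fubini's theorem, almost every realization then has the following property: for almost every $x$, the hyperplanes at distance less than $\frac12$ from $x$ have pairwise orthogonal normals.

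The set of points at distance less than $\frac12$ from two given hyperplanes is open, and it is nonempty unless they are parallel and at least $1$ apart. Hence $X$ consists of at most $n$ mutually orthogonal parallel families, each with gaps at least $1$. The number $K(x)$ of hyperplanes at distance less than $\frac12$ from $x$ is therefore at most $n$. But $\E K(x)=n$ by \eqref{e:distance}, so almost surely $K=n$ almost everywhere. It follows that there are $n$ families, and that the unit slabs centered on the hyperplanes of each family cover almost all of $\R^n$. Thus $X$ is a cubic grid of side $1$.
\end{proof}

\subsection{Exact thresholds in high dimension}

For each $n$, let $X_n$ be a stationary hyperplane tessellation of $\R^n$ with zero cell $Z_{0,n}$ and intensity $\gamma_n\sim\rho n^\alpha$, where $\rho>0$ and $\alpha\in\R$. We use the scalings of \cite{BO}, and begin with the separation of discrete data.

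\begin{prop}\label{p:lossless}
Let $N_n$ be a Poisson point process in $\R^n$, independent of $X_n$, with intensity $\lambda_n=n^{n(\alpha-1)}e^{n\lambda}$ and Palm probability $\PP_n^0$. For every choice of the tessellations $X_n$,
\[
\limsup_{n\to\infty}\PP_n^0\big(N_n(Z_{0,n})=1\big)\le\rho e^{-\lambda}.
\]
If $\rho>e^\lambda$ and the $X_n$ are cubic grids of side $n/\gamma_n$, this probability tends to $1$.
\end{prop}

\begin{proof}
Let $\varepsilon>0$ and $\ell_n=n^{1-\alpha}e^{\varepsilon-\lambda}$, so that $\lambda_n\ell_n^n=e^{n\varepsilon}$. By \eqref{e:palm} and \eqref{e:tails}, the probability is at most $\gamma_n\ell_n/n+\exp(-e^{n\varepsilon})$, which tends to $\rho e^{\varepsilon-\lambda}$. Now let $\varepsilon\downarrow0$. For grids, $\lambda_nV_n(Z_{0,n})=(e^\lambda/\rho+o(1))^n$, which tends to $0$ when $\rho>e^\lambda$.
\end{proof}

Next, let the data be all of $\R^n$.

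\begin{prop}\label{p:lossy}
Let $R>0$ and $r_n=Rn^{3/2-\alpha}$. If $\rho>1/(\sqrt{12}R)$, then cubic grids of side $n/\gamma_n$ with the centroid decoder satisfy $\PP(|\hat x_n|\le r_n)\to1$. If $\rho<1/(\sqrt{12}R)$, no sequence of tessellations and decoders has this property.
\end{prop}

\begin{proof}
For the grid, $\hat x_n$ is uniform in a centered cube of side $n/\gamma_n$. The first assertion thus follows from the law of large numbers.

Suppose that $\PP(|\hat x_n|\le r_n)\to1$. Let $\eta_n$ be the fraction of the volume of $Z_{0,n}$ at distance more than $r_n$ from $\hat x_n$. By \eqref{e:transport}, $\E\eta_n\to0$. When $\eta_n<\frac12$, Borell's lemma \cite{Borell} states that the fraction at distance more than $tr_n$ is at most $(\eta_n/(1-\eta_n))^{(t+1)/2}$ for every $t\ge1$. On this event,
\[
D(Z_{0,n})\le r_n^2\left(1+\int_1^\infty2t\Big(\frac{\eta_n}{1-\eta_n}\Big)^{(t+1)/2}\dint t\right).
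\]
Hence $\PP(D(Z_{0,n})\le(1+\varepsilon)^2r_n^2)\to1$ for every $\varepsilon>0$. Applying \eqref{e:tails} with $\ell=(1+\varepsilon)r_n\sqrt{12/n}$ gives $(1+\varepsilon)\sqrt{12}R\rho\ge1$.
\end{proof}

\subsection{Largest error over all data}

Every signal can be reconstructed within distance $R$ exactly when every cell has circumradius at most $R$. The grid is optimal for this criterion too.

\begin{theorem}\label{t:worst}
Let $X$ be a stationary hyperplane tessellation of $\R^n$ with intensity $\gamma$. If almost surely all its cells have circumradius at most $R$, then
\[
R\ge\frac{n^{3/2}}{2\gamma}.
\]
Equality is attained by the cubic grid.
\end{theorem}

This does not follow from Theorem \ref{t:main}, which would lose a factor $\sqrt3$. The proof combines three classical ideas: Petty's minimal surface position \cite{Petty}, the maximization behind Bang's plank lemma \cite{Bang}, and the use of distances to faces of each codimension, as in Rogers \cite{Rogers} and Ball and Prodromou \cite{BP}.

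\begin{proof}
Almost every ergodic component of $X$ satisfies the hypothesis, and $\gamma$ is the mean of their intensities. So we may assume that $X$ is ergodic.

\emph{Step 1: a linear change of coordinates.} Since the cells are bounded, the support of $\phi$ spans $\R^n$. Hence $B\mapsto\int|Bu|\,\phi(\mathrm du)$ is a norm on matrices, and it attains its minimum on $\{\det B=1\}$. By polar decomposition, the minimizer can be taken symmetric and positive definite. Differentiating along $e^{\varepsilon M}B$, for symmetric $M$ of trace zero, shows that the integral below is a multiple of the identity. After multiplying $B$ by a positive constant, we have
\begin{equation}\label{e:isotropic}
\gamma\int_{S^{n-1}}\frac{(Bu)(Bu)^T}{|Bu|}\,\phi(\mathrm du)=I.
\end{equation}
Multiplying by $B^{-1}$ and taking traces gives $\tr B^{-1}\le\gamma$. By H\"older's inequality for the eigenvalues,
\begin{equation}\label{e:holder}
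\tr B^2\ge\frac{n^3}{(\tr B^{-1})^2}\ge\frac{n^3}{\gamma^2}.
\end{equation}

\emph{Step 2: the choice of a cell.} Let $X'=B^{-1}X$. Write its hyperplanes as $H(v_j,s_j)$ with $s_j>0$, and define the convex function
\[
F(y)=\sum_j(\langle v_j,y\rangle-s_j)_+.
\]
For $y\ne0$, let $\xi_y$ be the measure on $\R$ which puts mass $|\langle v_j,y\rangle|$ at the time $r$ when $ry$ crosses the $j$th hyperplane. It is a stationary random measure, of intensity $|y|^2$ by \eqref{e:campbell} and \eqref{e:isotropic}, and $F(ry)=\int_0^r\xi_y([0,s])\dint s$. By the ergodic theorem, $r^{-2}F(ry)$ converges almost surely as $r\to\infty$, to a limit of mean $|y|^2/2$.

This convergence holds simultaneously for rational $y$, and hence locally uniformly by convexity. Translating $X'$ changes $F$ by a translation of its argument and the addition of an affine function, which does not affect the limit. By ergodicity the limit is deterministic. We fix a realization for which all cells of $X$ have circumradius at most $R$ and $F(y)/|y|^2\to\frac12$ as $|y|\to\infty$.

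Let $\kappa>1$. Then $F(y)-\kappa|y|^2/2$ attains its maximum at some point $y_0$. A convex function touched from above by a paraboloid is differentiable at the point of contact. So $y_0$ lies in the interior of a cell $C$ of $X'$, and $\nabla F(y_0)=\kappa y_0$. Take $y_0$ as the new origin, and write the hyperplanes as $H(w_j,h_j)$ with $h_j>0$. Subtracting from $F$ its tangent at $y_0$, maximality becomes
\begin{equation}\label{e:bang}
\sum_j(\langle w_j,y\rangle-h_j)_+\le\frac\kappa2|y|^2\qquad\text{for all }y\in\R^n.
\end{equation}
The choice $y=w_j/\kappa$ gives $h_j\ge1/(2\kappa)$. If a point $y$ lies on $k$ of the hyperplanes, then \eqref{e:bang} at $2y$ gives $k/(2\kappa)\le2\kappa|y|^2$, that is,
\begin{equation}\label{e:faces}
|y|^2\ge\frac k{4\kappa^2}.
\end{equation}

\emph{Step 3: a martingale in the cell.} Let $b_1\ge\dots\ge b_n$ be the eigenvalues of $B$, and let $L_k$ be spanned by the first $k$ vectors of a corresponding orthonormal eigenbasis. We construct a martingale $Y_0=0,Y_1,\dots,Y_n$ in $C$ such that $Y_k$ lies on at least $k$ hyperplanes. Expectations in this step refer to this martingale only.

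Given $Y_{k-1}$ and $k-1$ hyperplanes through it, choose a nonzero direction in $L_k$ parallel to all of them. The line through $Y_{k-1}$ in this direction meets $C$ in a segment, possibly reduced to a point. Each endpoint lies on the $k-1$ given hyperplanes and on a further one which is not parallel to the line. Let $Y_k$ be a random endpoint with conditional mean $Y_{k-1}$.

Put $\sigma_k=\E|Y_k-Y_{k-1}|^2$. By \eqref{e:faces}, $\sigma_1+\dots+\sigma_k=\E|Y_k|^2\ge k/(4\kappa^2)$. Since $Y_k-Y_{k-1}\in L_k$, summation by parts with $b_{n+1}=0$ gives
\[
\E|BY_n|^2\ge\sum_{k=1}^nb_k^2\sigma_k=\sum_{k=1}^n(b_k^2-b_{k+1}^2)(\sigma_1+\dots+\sigma_k)\ge\frac{\tr B^2}{4\kappa^2}.
\]
The vector $BY_n$ has mean zero and takes its values in a translate of a cell of $X$, hence in a ball of radius $R$. Its variance is therefore at most $R^2$. Letting $\kappa\downarrow1$ and using \eqref{e:holder} completes the proof.
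\end{proof}

\section{Summary}

Table \ref{tab:summary} lists the least intensity with which each requirement can be met by a stationary hyperplane tessellation. The first three rows are exact in every dimension. The last two are thresholds as $n\to\infty$, valid up to a factor $1+o(1)$. The cubic grid achieves all five.

\begin{table}[h]
\centering
\caption{Optimal intensities for one-bit compression in $\R^n$.}\label{tab:summary}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c}
Requirement & Least intensity\\ \hline
$\E\log V_n(Z_0)\le\log v$, or $\E V_n(Z_0)\le v$ & $nv^{-1/n}$\\
Mean squared error at most $\delta^2$ & $n^{3/2}/(\sqrt{12}\,\delta)$\\
Error at most $\delta$ for all data & $n^{3/2}/(2\delta)$\\ \hline
Typical Poisson data of intensity $e^{n\lambda}$ isolated w.h.p. & $e^\lambda n$\\
Error at most $\delta$ for typical data w.h.p. & $n^{3/2}/(\sqrt{12}\,\delta)$
\end{tabular}
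\end{table}

\begin{rem}
Another criterion in \cite{BO} is that $Z_0$ lie, with high probability, in the ball of radius $\delta$ about the origin. By \eqref{e:tails}, this requires $\gamma_n\ge(1-o(1))n^{3/2}/(\sqrt{12}\delta)$. So the exponent $3/2$ found there cannot be lowered by changing the process. We do not determine the best constant for this criterion.
\end{rem}

\section{Dimension Reduction}\label{s:reduction}

Suppose that the data lie in a random $k$-dimensional subspace $\mathcal L$, independent of the hyperplanes. We only assume that the orthogonal projection onto $\mathcal L$ satisfies $\E P_{\mathcal L}=(k/n)I$. This covers uniformly distributed subspaces, and also $k$-sparse data with a uniformly chosen support.

\begin{prop}
For every stationary hyperplane tessellation of $\R^n$ with intensity $\gamma$,
\[
\E\log V_k(Z_0\cap\mathcal L)\ge k\log\frac{\sqrt{kn}}\gamma
\qquad\text{and}\qquad
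\E D(Z_0\cap\mathcal L)\ge\frac{k^2n}{12\gamma^2},
\]
where $D$ is computed within $\mathcal L$.
\end{prop}

\begin{proof}
Given $\mathcal L$, the section of $X$ by $\mathcal L$ is a stationary hyperplane tessellation of $\mathcal L$. By \eqref{e:campbell}, its intensity $\gamma_{\mathcal L}$ is at most $\gamma\int|P_{\mathcal L}u|\,\phi(\mathrm du)$. The Cauchy--Schwarz inequality gives $\E\gamma_{\mathcal L}\le\gamma\sqrt{k/n}$. Apply Theorem \ref{t:main} in $\mathcal L$, and then Jensen's inequality, noting that both bounds in \eqref{e:main} are convex and decreasing in the intensity.
\end{proof}

It is shown in \cite[Section 5]{BO} that isotropic Poisson hyperplanes with intensity of order $\sqrt{kn}$ make the expected volume of this section small. By the proposition, no hyperplane process does so at a smaller order.

\section{Comments}\label{s:comments}

\subsection{One-Bit Compressed Sensing Comments}

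The field \eqref{e:field} is also useful when there are finitely many measurements. Let $G$ be a standard Gaussian signal in $\R^n$. Shevchenko, K\"ogler, Hassani and Mondelli \cite{SKHM} proved that with $m\le n$ hyperplanes through the origin and a \emph{linear} decoder, the least mean squared error is $n-2m/\pi$. The next result shows that neither offsets nor nonlinear decoding can improve on this value.

\begin{theorem}
Let $y$ be the vector of signs of $G$ with respect to any $m\ge1$ fixed affine hyperplanes. Every decoder $\hat x(y)$ satisfies
\[
\frac1n\E|G-\hat x(y)|^2\ge\max\left\{1-\frac{2m}{\pi n},\ \Big(\frac{6m^2}{\pi n^2}+\frac32\Big)^{-1}\right\}.
\]
For $m\le n$, equality is attained by $m$ coordinate hyperplanes and the conditional mean.
\end{theorem}

\begin{proof}
For a bounded Lipschitz matrix field $M$, put $\delta M(x)=M(x)x-\dv M(x)$. With all fields evaluated at $G$, Gaussian integration by parts gives the standard identities \cite[Section 1.3]{Nualart}
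\begin{equation}\label{e:gauss}
\E\langle G,\delta M\rangle=\E\tr M,\qquad\E|\delta M|^2=\E\big[\tr(MM^T)+\mathcal E(M)\big].
\end{equation}
For the field $A$ of Lemma \ref{l:field}, the divergence theorem on each cell gives $\E[\delta A\mid y]=0$.

For the first bound, let $\mu=(1-\Phi)/\varphi$. This function is positive, decreasing and convex, and $\mu'(s)=s\mu(s)-1$. Take $a=1$ and
\[
g_j(s)=\frac{\mu(s)}{\mu(t_j)}\quad(s\ge t_j),\qquad g_j(s)=\frac{\mu(-s)}{\mu(-t_j)}\quad(s\le t_j).
\]
Then $sg_j(s)-g_j'(s)$ equals $1/\mu(t_j)$ for $s>t_j$, and $-1/\mu(-t_j)$ for $s<t_j$. By \eqref{e:gauss} in dimension one,
\[
\E\big[q_j^2+|\nabla q_j|^2\big]=\frac{\varphi(t_j)^2}{\Phi(t_j)(1-\Phi(t_j))}\le\frac2\pi.
\]
The last inequality is equivalent to $(2\Phi(t)-1)^2\le1-e^{-t^2}$, which compares the Gaussian measures of a centered square and its circumscribed disc. Since $\delta A=G-\delta Q$, we have $\E[G\mid y]=\E[\delta Q\mid y]$. By \eqref{e:gauss} and Lemma \ref{l:field},
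\[
\E\big|\E[G\mid y]\big|^2\le\E|\delta Q|^2\le\sum_j\E\big[q_j^2+|\nabla q_j|^2\big]\le\frac{2m}\pi.
\]
The least mean squared error is $n-\E|\E[G\mid y]|^2$, so the first bound follows. Coordinate hyperplanes attain it because $(\E|G_1|)^2=2/\pi$.

For the second bound, take $\ell=\sqrt{2\pi}\,n/m$, $a=\ell^2/8$ and $q_j=\frac12(\ell/2-d_j)_+^2$. As $\varphi\le(2\pi)^{-1/2}$,
\[
\sum_j\E|\nabla q_j|^2=2\sum_j\E q_j\le\frac{n\ell^2}{12}.
\]
Thus $s:=\E\tr A\ge n\ell^2/12\ge\E\,\mathcal E(A)$. Also $\tr A^2\le a\tr A$, so $\E|\delta A|^2\le(1+a)s$. Finally $\E\langle G-\hat x(y),\delta A\rangle=s$, and the Cauchy--Schwarz inequality gives
\[
\E|G-\hat x(y)|^2\ge\frac s{1+a}\ge\frac n{12/\ell^2+3/2}.\qedhere
\]
\end{proof}

\subsection{Information Theoretic Comments}

In classical vector quantization the cost is the number of cells, or the entropy of the cell index. The best cell shape is then the subject of Gersho's conjecture \cite{Gersho}; see \cite{AI} for recent work in dimension three. In one-bit compression the cost is the density of threshold measurements. For this cost, Theorem \ref{t:main} and \eqref{e:mse} give the whole rate-distortion function at every block length. A mean squared error of $\Delta$ per coordinate requires exactly
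\[
\frac\gamma n=\frac1{\sqrt{12\Delta}}
\]
units of intensity per coordinate. The right side does not depend on $n$. So nothing is gained by measuring long blocks jointly, however elaborate the decoder is.

\subsection{Why the Cubic Grid}

In the comparison of \cite[Section 6.3]{BO}, the isotropic Poisson tessellation has a smaller expected zero cell volume than the grid. This is consistent with Theorem \ref{t:main}, because the grid used there has side $2n/\gamma$, and hence intensity $\gamma/2$. At equal intensity, $(\E V_n(Z_0))^{1/n}$ is $n/\gamma$ for the grid, and is asymptotic to $(\pi/\sqrt e)\,n/\gamma$ for the isotropic Poisson tessellation \cite{BO}.

It matters that the cell is sampled from the point of view of the data. The typical cell $Z$ of the isotropic Poisson tessellation satisfies $(\E V_n(Z))^{1/n}\sim n/(\sqrt e\,\gamma)$ \cite{BO}. This tessellation therefore has $e^{n/2+o(n)}$ times as many cells per unit volume as the grid of the same intensity, and a count of cells cannot give the sharp volume bound. Theorem \ref{t:main} shows that additional cells of this kind never help on average: they always come with enough inequality between cell volumes to cancel the gain.

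\begin{thebibliography}{99}

\bibitem{AI} A.~D. Aydin and M. Iacobelli. Local crystallization in three-dimensional quantization. arXiv:2610.28547, 2026.

\bibitem{BO} F. Baccelli and E. O'Reilly. The stochastic geometry of unconstrained one-bit data compression. arXiv preprint, October 2018; \emph{Electron. J. Probab.}, 24, 2019.

\bibitem{BP} K.~M. Ball and M. Prodromou. A sharp combinatorial version of Vaaler's theorem. \emph{Bull. London Math. Soc.}, 41:853--858, 2009.

\bibitem{Bang} T. Bang. A solution of the ``plank problem''. \emph{Proc. Amer. Math. Soc.}, 2:990--993, 1951.

\bibitem{Borell} C. Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.}, 12:239--252, 1974.

\bibitem{Brenier} Y. Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.

\bibitem{CE} D. Cordero-Erausquin. Some applications of mass transport to Gaussian-type inequalities. \emph{Arch. Ration. Mech. Anal.}, 161:257--269, 2002.

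\bibitem{DMS} S. Dirksen, S. Mendelson, and A. Stollenwerk. Sharp estimates on random hyperplane tessellations. \emph{SIAM J. Math. Data Sci.}, 4:1396--1419, 2022.

\bibitem{Gersho} A. Gersho. Asymptotically optimal block quantization. \emph{IEEE Trans. Inform. Theory}, 25:373--380, 1979.

\bibitem{HH} J. H\"orrmann and D. Hug. On the volume of the zero cell of a class of isotropic Poisson hyperplane tessellations. \emph{Adv. in Appl. Probab.}, 46:622--642, 2014.

\bibitem{JLBB} L. Jacques, J.~N. Laska, P.~T. Boufounos, and R.~G. Baraniuk. Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. \emph{IEEE Trans. Inform. Theory}, 59:2082--2102, 2013.

\bibitem{KORW} G. Kindler, R. O'Donnell, A. Rao, and A. Wigderson. Spherical cubes and rounding in high dimensions. In \emph{Proc. 49th IEEE FOCS}, 189--198, 2008.

\bibitem{McCann} R.~J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.}, 128:153--179, 1997.

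\bibitem{NR} A. Naor and O. Regev. An integer parallelotope with small surface area. \emph{J. Funct. Anal.}, 285, 2023.

\bibitem{Nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Springer, second edition, 2006.

\bibitem{Olson} M.~P. Olson. The selfadjoint operators of a von Neumann algebra form a conditionally complete lattice. \emph{Proc. Amer. Math. Soc.}, 28:537--544, 1971.

\bibitem{OR} E. O'Reilly. Thin-shell concentration for zero cells of stationary Poisson mosaics. arXiv:1809.04134, 2018.

\bibitem{Petty} C.~M. Petty. Surface area of a convex body under affine transformations. \emph{Proc. Amer. Math. Soc.}, 12:824--828, 1961.

\bibitem{PV} Y. Plan and R. Vershynin. Dimension reduction by random hyperplane tessellations. \emph{Discrete Comput. Geom.}, 51:438--461, 2014.

\bibitem{Rogers} C.~A. Rogers. The packing of equal spheres. \emph{Proc. London Math. Soc.} (3), 8:609--620, 1958.

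\bibitem{SW} R. Schneider and W. Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.

\bibitem{Serre} D. Serre. Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1209--1234, 2018.

\bibitem{SKHM} A. Shevchenko, K. K\"ogler, H. Hassani, and M. Mondelli. Fundamental limits of two-layer autoencoders, and achieving them with gradient methods. arXiv:2212.13468, 2022.

\bibitem{TV} N.~T. Thao and M. Vetterli. Lower bound on the mean-squared error in oversampled quantization of periodic signals using vector quantization analysis. \emph{IEEE Trans. Inform. Theory}, 42:469--479, 1996.

\end{thebibliography}

\end{document}
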